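\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Diff}{\mathrm{Diff}_oS^1}

\title{Global Chiral Splitting for Loop Groups and for $\Diff$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the entire phase space of the WZW model, singular monodromies
included, is the reduction of a product of two smooth symplectic chiral
sectors by finitely many first class constraints. For every connected
semi-simple target group $K$ the least possible number of constraints is
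$\dim K$. The same holds for the KdV model on $\Diff$, where the least number
is three. For compact, simple, simply connected $K$ and for $\Diff$ the
sectors are constructed explicitly. For a general group with a cocycle and
finite-dimensional monodromy the least number is $d$ or $d+2$, where $d$ is
the largest dimension of a stabilizer.
\end{abstract}

\section{Introduction}

Left and right movers of a chiral theory evolve independently, and one would
like each of them to have its own phase space. Hasiewicz and Siemion
\cite{HS} discussed this question for the cotangent bundle of a group twisted
by a cocycle. For compact groups and their loop groups they presented the set
of \emph{regular} points of the phase space as a symplectic reduction of a
product of two chiral sectors. Their sectors degenerate on the walls of the
Weyl chamber or alcove. The case of $\Diff$, the group of orientation
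preserving diffeomorphisms of the circle, was left as a problem.

The other known treatments give up either a part of the phase space or the
smooth symplectic structure of the sectors. The natural 2-form on chiral WZW
fields is not closed, and for a compact simple group no 2-form depending on
the monodromy repairs it globally \cite{Gaw,BFP}. One therefore restricts the
monodromy to a suitable open set or to a torus \cite{BFP,Kl,FHT}. All
monodromies can be kept if the sector is allowed to be quasi-Hamiltonian or
quasi-Poisson \cite{AMM,BFP2}, or, for some non-compact groups, merely
Poisson \cite{BFP2}. Implosion includes the walls at the price of
singularities \cite{HJS}. For $\Diff$ the closest result is that of Alekseev
and Meinrenken \cite{AM}, extended to operators of higher order in
\cite{Kh}. It is a Morita equivalence in the sense of \cite{Xu} which covers
all orbits, but its 2-form is again not closed.

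We show that neither sacrifice is necessary. Our sectors are smooth and
symplectic, and their reduction is the whole phase space. We also find the
least number of constraints with which this can be done. The idea is to stop
using the monodromy as a coordinate. The zero modes of a sector then form a
different manifold, to which the known obstruction does not apply.

Section 2 fixes the notation and explains the mechanism on two oscillators.
Section 3 proves the general existence theorem. Section 4 determines the
exact number of constraints for loop groups and for $\Diff$, and gives the
explicit models. In the last section we prove that on $\Diff$, too, the
monodromy could not have been used. Everything in this paper is classical.

\section{The phase space and a pair of oscillators}

Let $G$ be a Fr\'echet Lie group with Lie algebra $\g$ and smooth dual
$\g^*$, the pairing being non-degenerate. Let $\theta:G\to\g^*$ be a cocycle
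whose derivative $\Sigma$ at the unit is antisymmetric; it is the cocycle
$\theta^+$ of \cite{HS}. The affine action and its generators are
\[
g\cdot\mu=\Ad^*_g\mu+\theta(g),\qquad D_\mu X=\ad^*_X\mu+\Sigma X .
\]
The operator $D_\mu$ is antisymmetric. We write $G_\mu$ for the stabilizer of
$\mu$ and $\g_\mu=\ker D_\mu$.

The phase space is $\M=G\times\g^*$, with chiral momenta $J^r=\mu$ and
$-J^l=g\cdot\mu$, and with the form
\begin{equation}\label{Om}
\Omega=d\lan\mu,g^{-1}dg\ran+\tfrac12\lan\Sigma(g^{-1}dg),\wedge\,g^{-1}dg\ran .
\end{equation}
On left-trivialized tangent vectors this reads
\begin{equation}\label{Om2}
\Omega\big((X,\eta),(Y,\chi)\big)=\lan\eta+D_\mu X,Y\ran-\lan\chi,X\ran .
\end{equation}
The variation of $g\cdot\mu$ is $\Ad_g^*(\eta+D_\mu X)$, so $g\cdot\mu$ is
the momentum mapping of left translations. When $g$ and $\mu$ are functions
on some manifold, we denote the pull-back of $\Omega$ by $\Omega[g,\mu]$.
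Inserting $X=\Ad_h^{-1}X_g+X_h$, and likewise for $Y$, in (\ref{Om2}) gives
\begin{equation}\label{mult}
\Omega[gh,\mu]=\Omega[g,h\cdot\mu]+\Omega[h,\mu].
\end{equation}

The sector of \cite{HS} is obtained by restricting $\mu$ in (\ref{Om}) to the
open alcove. For loops in $SU(2)$ the alcove is an interval $0<a<1$. Near it,
to lowest order and with suitable normalization, the non-constant and
off-diagonal modes of the current are oscillators. Only two of them have a
bracket which vanishes somewhere on $[0,1]$:
\[
\{z_1,\bar z_1\}=ia,\qquad \{z_2,\bar z_2\}=i(1-a).
\]
The conditions $z_1=z_2=0$ cease to be of second class at the end points,
which is why the walls have to be excluded. Suppose that we impose only
$z_1=z_2$. Then
\begin{equation}\label{toy}
\{z_1-z_2,\bar z_1-\bar z_2\}=ia+i(1-a)=i ,
\end{equation}
so this condition is of second class on the closed interval. One oscillator
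survives, and it serves both walls. This computation is only a motivation;
its exact version is Theorem \ref{compact}.

\section{The general case}

Finite-dimensional manifolds are assumed Hausdorff and second countable.
As usual in infinite dimensions, a symplectic form is a closed 2-form with
zero kernel. We make one assumption, which expresses that the monodromy is
finite-dimensional.

\medskip\noindent
(M) \emph{There is a Lie subgroup $G_0\subset G$ such that
$G\to G_0\backslash G$ and $m:\g^*\to N=G_0\backslash\g^*$ are smooth,
locally trivial principal $G_0$-bundles over manifolds of the same finite
dimension.}
\medskip

Under (M), the operator $D_\mu$ maps the Lie algebra of $G_0$ isomorphically
onto $\ker dm$, and both subspaces have codimension $\dim N$. Hence
$\operatorname{codim}D_\mu\g=\dim\g_\mu\le\dim N$. We put
\[
d=\max_{\mu\in\g^*}\dim\g_\mu .
\]

A \emph{chiral sector of rank $r$} is a principal $G$-bundle $\pi:P\to Q$
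over an $r$-dimensional manifold, with an invariant symplectic form $\omega$
and an equivariant map $J:P\to\g^*$ such that
\begin{equation}\label{mom}
\omega(\,\cdot\,,X_P)=\lan dJ,X\ran,\qquad X\in\g .
\end{equation}
Isomorphisms of sectors preserve the action, $\omega$ and $J$. We call a
sector \emph{global} if $J$ is onto and has connected fibres. The product of
a sector with $(\R^2,dx\wedge dy)$ is a sector of rank $r+2$.

A local section of $\pi$ gives coordinates $(g,q)$ in which
\begin{equation}\label{loc}
J=g\cdot f(q),\qquad \omega=\Omega[g,f(q)]+\rho ,
\end{equation}
where $f$ and $\rho$ are the pull-backs of $J$ and $\omega$ by the section.
Indeed, $\omega-\Omega[g,f]$ is invariant, and it is horizontal by
(\ref{mom}).

If $v\in\ker dJ$, then $\omega(v,\cdot)$ vanishes along the $G$-orbit, so it
is the pull-back of a covector $\kappa(v)\in T^*Q$. We write $p\sim\tilde p$
when two points are joined by a path in a fibre of $J$.

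\begin{lemma}\label{basic}
(a) An invariant 2-form satisfying (\ref{mom}) is non-degenerate at a point
if and only if $\kappa:\ker dJ\to T^*Q$ is injective there. This is an open
condition. Where it holds, $\kappa$ is bijective and $J$ is locally a
projection with $r$-dimensional fibres.

(b) For a sector of rank $r$ and $\mu\in J(P)$, the number $r-\dim\g_\mu$ is
even and non-negative. If it is zero and $J^{-1}(\mu)$ is connected, then
$G_\mu$ is connected.

(c) In a sector, the relation $\sim$ is open in $P\times_{\g^*}P$.
\end{lemma}

\begin{proof}
By (\ref{mom}), $\ker\omega\subset\ker dJ$, so $\ker\omega=\ker\kappa$. By
(M), $J$ is the pull-back along $m$ of a map $G_0\backslash P\to N$ between
manifolds of dimensions $r+\dim N$ and $\dim N$. Thus $\dim\ker dJ\ge r$,
with equality exactly where this map is a submersion. This proves (a).

Since $\kappa$ is onto, the kernel of the restriction of $\omega$ to
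$\ker dJ$ is $\ker dJ\cap\ker d\pi\simeq\g_\mu$. This gives the first part of
(b). If $r=\dim\g_\mu$, then $\pi$ is locally constant on $J^{-1}(\mu)$, and
a connected fibre is a single free $G_\mu$-orbit. For (c), cover a path in a
fibre by finitely many charts in which $J$ is a projection.
\end{proof}

A global sector gives a chiral splitting of the whole phase space.

\begin{proposition}\label{red}
Let $P$ be a global sector of rank $r$, and equip $P\times P$ with
$\omega_l-\omega_r$. The submanifold $C=\{\pi(p_l)=\pi(p_r)\}$ is locally
defined by $r$ independent first class constraints. The map
\[
F:C\to\M,\qquad F(gp,p)=(g,J(p)),
\]
identifies its symplectic reduction with $(\M,\Omega)$.
\end{proposition}

\begin{proof}
In the coordinates $(g,p)$ on $C$ we have $F=\mathrm{id}\times J$. This is a
surjective submersion with connected fibres. Equations (\ref{mult}) and
(\ref{loc}) give $(\omega_l-\omega_r)|_C=F^*\Omega$.

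Let $q^i$ be local coordinates on $Q$, and put $v^i=\kappa^{-1}(dq^i)$. Up to
a sign, the Hamiltonian field of the constraint $q^i_l-q^i_r$ is
$(v^i,v^i)$. Since $v^i$ is $G$-invariant, this field is tangent to $C$, and
equals $(0,v^i)$ in the coordinates $(g,p)$. So the constraints are of first
class and their fields span $\ker dF$. The gauge orbits are therefore the
fibres of $F$.
\end{proof}

The dynamics splits as well. The Hamiltonian of \cite{HS} has the form
$H(g\cdot\mu)+H(\mu)$, and its pull-back by $F$ is $H(J(p_l))+H(J(p_r))$. By
(\ref{mom}), the Hamiltonian field of $H\circ J$ at $p$ is the generator of
$dH_{J(p)}\in\g$. Hence $p_l$ and $p_r$ move independently along their
$G$-orbits, the constraints are conserved, and the solution on $\M$ is read
off from $p_l(t)=g(t)p_r(t)$.

We turn to existence. The local statement is a variant of Weinstein's
splitting theorem \cite{We}.

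\begin{lemma}\label{local}
(a) Every $\mu\in\g^*$ is in the image of a sector of rank $\dim\g_\mu$.
Moreover, $\dim\g_\mu\equiv d \pmod 2$.

(b) Let $P,P'$ be sectors of the same rank $r$, and let $J(p)=J'(p')$. There
is an isomorphism between invariant neighbourhoods of $p$ and $p'$ which
takes $p$ to $p'$.
\end{lemma}

\begin{proof}
(a) Choose a complement $S$ of $D_\mu\g$ and restrict $\Omega$ to
$G\times(\mu+S)$. At $(e,\mu)$ we have $\ker dJ=\g_\mu$ and
$\kappa(X)=-X|_S$. An element of $\g_\mu$ annihilates $D_\mu\g$, so $\kappa$
is injective, and we get a sector over a neighbourhood of $\mu$ in $\mu+S$.
Its image is open. By Lemma \ref{basic}(b) the parity of $\dim\g_\mu$ is
locally constant, hence constant.

(b) The form $\omega-\omega'$ descends to the $2r$-dimensional manifold
\begin{equation}\label{R}
R=(P\times_{\g^*}P')/G .
\end{equation}
It is symplectic there. Indeed, a null vector is orthogonal to $\ker dJ$ and
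to $\ker dJ'$, so it has the form $(X_P,Y_{P'})$. Then (\ref{mom}) and the
surjectivity of $dJ$ and $dJ'$ give $X=Y$.

The tangent spaces to the fibres of $R\to Q'$ and $R\to Q$ are $E=\ker dJ$
and $E^\perp=\ker dJ'$. They have a common Lagrangian complement. To see
this, let $L$ be isotropic, of dimension less than $r$, with
$L\cap E=L\cap E^\perp=0$. An inclusion $L^\perp\subset L+E$ would give
$L^\perp\cap E^\perp\subset L\cap E^\perp=0$, which is impossible by
dimensions. The same holds with $E$ and $E^\perp$ exchanged. So $L$ can be
enlarged by a vector of $L^\perp$ lying in neither $L+E$ nor $L+E^\perp$.

Take a small Lagrangian submanifold through $[p,p']$ tangent to such a
complement. Its inverse image in $P\times_{\g^*}P'$ is the graph of the
required isomorphism.
\end{proof}

A disjoint union of local sectors makes $J$ surjective, but its reduction
contains the points of $\M$ many times. We have to connect the fibres while
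keeping the base Hausdorff. For this we use the classical gluing of Riemann
surfaces along cuts, with parameters.

A \emph{box} in a sector of rank $r$ is an invariant open set identified with
$P'\times B$, where $P'\to Q'$ is a sector of rank $r-2$ and $B\subset\R^2$
is an open disc. We use the same word for its base $Q'\times B$. Suppose that
two disjoint boxes have the same model $P'\times B$. Choose an open set
$O\subset Q'$ with compact closure, and an open segment $I$ with
$\bar I\subset B$. We call $\bar O\times\bar I$ the slit, $O\times I$ the
seam, and their difference the rim.

To \emph{join the boxes over $O$}, remove both rims, cut along the seams, and
reglue crosswise. The two boxes are thereby replaced by a double covering of
the complement of the rim in $Q'\times B$. The bundle, $\omega$ and $J$ are
pulled back to it. The covering is Hausdorff and nothing has changed outside
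the compact slits, so the new base is Hausdorff and we obtain a sector. The
operation can be performed simultaneously on a locally finite family of
pairwise disjoint boxes, grouped in pairs. It has three properties.

\begin{itemize}
\item[(i)] The image of $J$ is unchanged, and every new point is equivalent
under $\sim$ to a point off the slits.
\item[(ii)] Points off the slits which were equivalent are still joined by a
path in their fibre which avoids the slits.
\item[(iii)] If $p'\in P'$ lies over $O$ and $b\in B\setminus\bar I$, the two
copies of $(p',b)$ become equivalent.
\end{itemize}

All three hold because $J$ does not depend on the $B$-coordinate. For (i),
move this coordinate off $\bar I$. For (ii), the times at which a path meets
the slits are covered by finitely many intervals, each spent in one box. On
each interval, reroute the $B$-coordinate through the connected set
$B\setminus\bar I$. For (iii), let $b$ go once around an end point of $I$.

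\begin{proposition}\label{ext}
Let $r\equiv d\pmod 2$. Let $P^W\to Q^W$ be a sector of rank $r$, possibly
empty, with image $W$ and with connected fibres. Let $U\subset\g^*$ be open
and invariant, with $U\cup W=\g^*$ and $\dim\g_\mu<r$ on $\bar U$. Then there
is a global sector of rank $r$.
\end{proposition}

\begin{proof}
By Lemma \ref{local}(a), after multiplication by copies of $\R^2$, every
$\mu\in\bar U$ is in the image of a sector of rank $r-2$. By Lemma
\ref{local}(b), every point of the closed set
$Z=\pi(J^{-1}(\bar U))\subset Q^W$ lies in arbitrarily small boxes.

\emph{Step 1: disjoint boxes in $P^W$.} Choose a locally finite sequence of
relatively compact boxes $Q'_k\times B_k$, and compact sets
$Z_k\subset Q'_k$, such that the sets $Z_k\times B_k$ cover $Z$. Fix a metric
on $Q^W$. Let $\delta_k>0$ be a lower bound for the diameters of the discs
$\{x\}\times B_k$, $x\in Z_k$. Let $\epsilon_k$ be the minimum of $\delta_j$
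over the finitely many boxes which meet the $k$-th one.

We choose inductively in the $k$-th box finitely many smaller boxes
$Q''\times B''$, with the sets $Q''$ covering $Z_k$. Their closures are to be
compact subsets of that box, of diameter less than $\epsilon_k$, disjoint
from each other and from all closures chosen earlier. This can be done. For
$x\in Z_k$, the earlier closures meeting $\{x\}\times B_k$ are finitely many
disjoint compact sets of diameter less than $\delta_k$. They cannot cover
this connected set. So there is a small box $Q''_x\times B''_x$, with
$x\in Q''_x$, whose closure misses all the earlier ones. Keep finitely many
$Q''_x$ covering $Z_k$, and replace their discs by subdiscs with disjoint
closures.

Denote all the boxes so obtained by $P_i\times B_i$. They are disjoint and
locally finite. Shrink the base of each $P_i$ to a relatively compact open
subset, still covering the sets $Z_k$, and let $O_i$ be the part of this
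subset which corresponds to orbits in $U$. Then
\begin{equation}\label{cover}
\bigcup_iJ(P_i|_{O_i})=U\cap W .
\end{equation}

\emph{Step 2: local isomorphisms.} Let $P^0$ be a countable disjoint union of
sectors of rank $r-2$ which includes all the $P_i$ and whose image contains
$U$. Countably many suffice because $N$ is second countable.

Let $\Phi$ be an isomorphism between invariant open subsets of $P^0$, and let
$O$ be open and relatively compact in the base of its domain. The pairs
$(p,\tilde p)$ with $\pi(p)\in O$ and $\Phi(p)\sim\tilde p$ form an invariant
open subset of $P^0\times_{\g^*}P^0$, by Lemma \ref{basic}(c). By Lemma
\ref{local}(b) these subsets cover it. Since the quotient (\ref{R}) is second
countable, countably many choices $(\Phi_j,O^j)$ already give a cover.

\emph{Step 3: joining.} Start from $P^W\sqcup(P^0\times\R^2)$. In $\R^2$
choose a locally finite family of disjoint discs, consisting of a translate
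of each $B_i$ and of two unit discs for each $j$. For each $i$, join over
$O_i$ the box $P_i\times B_i\subset P^W$ to its copy in $P^0\times\R^2$. For
each $j$, take the product of the domain of $\Phi_j$ with the first unit disc
and the product of its range with the second. Identify these boxes by
$\Phi_j$ and a translation, and join them over $O^j$.

By (i)--(iii) and Step 2, all points of a fibre which come from
$P^0\times\R^2$ are now equivalent. So are all those which come from $P^W$.
By (\ref{cover}) the two classes are joined over $U\cap W$. Hence all fibres
over $U$ are non-empty and connected.

No seam between $P^W$ and $P^0\times\R^2$ lies over $\g^*\setminus U$. Thus
$J^{-1}(\g^*\setminus U)$ is the disjoint union of two closed invariant sets,
one from each part. Delete the one from $P^0\times\R^2$. What remains is a
sector, and its fibres over $\g^*\setminus U\subset W$ are non-empty and
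connected by (i) and (ii).
\end{proof}

Taking $P^W=\emptyset$, $U=\g^*$ and $r=d+2$, and recalling Lemma
\ref{basic}(b), we arrive at the general result.

\begin{theorem}\label{general}
Under assumption (M), a global chiral sector exists. Its least possible rank
is $d$ or $d+2$. It is $d+2$ whenever some $\mu$ with $\dim\g_\mu=d$ has a
disconnected stabilizer.
\end{theorem}

\section{Examples}

\noindent\textbf{1) Finite-dimensional groups.}
\smallskip

Here (M) holds with $G_0=\{e\}$. For $\theta=0$ the origin is fixed, so
$d=\dim G$. If $G$ is connected, $\M$ is itself a global sector of least
rank, and nothing is gained by splitting. If $G$ is disconnected, the least
rank is $d+2$. Thus both values in Theorem \ref{general} occur.

\medskip
\noindent\textbf{2) Loop groups and the WZW model.}
\smallskip

Let $K$ be a connected real semi-simple Lie group, with Lie algebra
$\mathfrak k$ and centre $Z(K)$. Let $G=LK$ be the group of smooth
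$2\pi$-periodic loops. We identify $\g^*$ with $\g$ by integrating a
non-degenerate invariant form on $\mathfrak k$, in which the non-zero level
is absorbed. Then
\[
g\cdot\mu=g\mu g^{-1}+g'g^{-1},\qquad D_\mu X=X'-[\mu,X].
\]
Let $\psi_\mu$ solve $\psi'=\mu\psi$, $\psi(0)=e$. Assumption (M) holds with
$G_0$ the based loops and $m(\mu)=\psi_\mu(2\pi)\in K$. Orbits correspond to
conjugacy classes of $K$, and $G_\mu$ is isomorphic to the centralizer of
$m(\mu)$ \cite[\S4.3]{PS}. In particular $d=\dim K$.

\begin{theorem}\label{loop}
For every connected real semi-simple $K$, the least rank of a global chiral
sector of $LK$ is $\dim K$.
\end{theorem}

\begin{proof}
Near the central monodromies we use the exponential parametrization, as in
\cite{AMM,BFP}. Let $\hat G$ be the group of smooth maps $h:\R\to K$ with
$h(\sigma+2\pi)=zh(\sigma)$ for some $z\in Z(K)$. It has Lie algebra $\g$ and
acts on $\g^*$ by the same formula, and $\hat G/G=Z(K)$. Let
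$\mathfrak u\subset\mathfrak k$ be the set of constants $\xi$ for which all
eigenvalues of $2\pi\,\ad_\xi$ have modulus less than $1$. Put
\[
P^W=\hat G\times\mathfrak u,\qquad \omega=\Omega[h,\xi],\qquad J=h\cdot\xi .
\]
By (\ref{Om2}), a null vector $(X,\eta)$ has $X'-[\xi,X]=-\eta$ constant and
$X$ of zero mean. No eigenvalue of $\ad_\xi$ is a non-zero integer multiple
of $i$, so $X=0$ and $\eta=0$. Thus $P^W$ is a sector of rank $\dim K$.

If $h\cdot\xi_1=\xi_2$, then $h=e^{\sigma\xi_2}ke^{-\sigma\xi_1}$ with
$k=h(0)$. The condition $h(2\pi)\in Z(K)k$ says that $2\pi\,\ad_{\xi_2}$ and
$2\pi\,\ad_{\Ad_k\xi_1}$ have the same exponential. Uniqueness of the
principal logarithm gives $\xi_2=\Ad_k\xi_1$, and so $h=k$. Hence the fibres
of $J$ are copies of $K$, and they are connected.

Let $\lambda(\mu)$ be the spectral radius of $\Ad_{m(\mu)}-1$. It is
continuous and invariant. Suppose $\lambda(\mu)\le\frac12$. The principal
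logarithms of the eigenvalues of $\Ad_{m(\mu)}$ then have modulus at most
$\log2<1$, so they add when two eigenvalues are multiplied. By the Jordan
decomposition, $\log\Ad_{m(\mu)}$ is a derivation of $\mathfrak k$. It
therefore equals $2\pi\,\ad_\xi$ with $\xi\in\mathfrak u$. Thus
$m(\mu)\in Z(K)e^{2\pi\xi}$, which means that $\mu\in J(P^W)$.

On the closure of $U=\{\lambda>\frac12\}$ we have $\Ad_{m(\mu)}\ne1$, so
$\dim\g_\mu<\dim K$. Proposition \ref{ext} gives a global sector of rank
$\dim K$, and Lemma \ref{basic}(b) excludes a smaller rank.
\end{proof}

In the most familiar case no cutting is needed. Let $K$ be compact, simple
and simply connected, and let $\mathfrak t$ be the Lie algebra of a maximal
torus. Choose root vectors with $[a,E_\alpha]=i\alpha(a)E_\alpha$ for
$a\in\mathfrak t$, and $\bar E_\alpha=E_{-\alpha}$. The closed alcove is
\[
A=\{a\in\mathfrak t:\ 0\le\alpha(a)\le1\ \hbox{ for all }\alpha>0\}.
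\]
Every orbit meets $A$ exactly once, and the stabilizers are connected, since
centralizers of elements of $K$ are connected. Following (\ref{toy}), we keep
one oscillator for each positive root:
\begin{equation}\label{V}
V=\Big\{a+\sum_{\alpha>0}\big(w_\alpha(E_{-\alpha}+e^{i\sigma}E_\alpha)
+\hbox{c.c.}\big):\ a\in\mathfrak t,\ w_\alpha\in\mathbb C\Big\}.
\end{equation}
This is a linear subspace of $\g^*$ of dimension $\dim K$.

\begin{theorem}\label{compact}
There is an open neighbourhood $Q$ of the closed alcove in $V$ such that
$G\times Q$, with the restriction of the form (\ref{Om}) and with
$J=g\cdot\mu$, is a global chiral sector.
\end{theorem}

\begin{proof}
Let $(X,\eta)$ be a null vector of $\Omega|_{G\times V}$ over $a\in A$. By
(\ref{Om2}), $X$ is orthogonal to $V$ and $D_aX=-\eta\in V$. The operator
$D_a$ multiplies a mode of frequency $n$ and weight $\beta$ by
$i(n-\beta(a))$. On $A$ this factor can vanish only for the constants in
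$\mathfrak t$, for $E_{-\alpha}$ and $e^{i\sigma}E_\alpha$ with $\alpha>0$,
and for their conjugates. The other modes do not occur in $V$, so they do not
occur in $X$.

Let $x_\alpha$ and $y_\alpha$ be the coefficients of $E_{-\alpha}$ and
$e^{i\sigma}E_\alpha$ in $X$. Orthogonality to $V$ removes the
$\mathfrak t$-component, and the remaining conditions read
\[
x_\alpha+y_\alpha=0,\qquad \alpha(a)\,x_\alpha=(1-\alpha(a))\,y_\alpha .
\]
They give $x_\alpha=y_\alpha=0$. Hence the form is non-degenerate on
$G\times Q^0$ for some open set $Q^0$ with $A\subset Q^0\subset V$.

Let $P$ be the set of points of the sector $G\times Q^0$ which are equivalent
under $\sim$ to a point of $G\times A$. It is invariant, so $P=G\times Q$.
Each fibre of $J$ meets $G\times A$ in a non-empty connected set
$gG_a\times\{a\}$. Therefore $P$ contains exactly one component of each
fibre.

It remains to show that $P$ is open. Let $p_j\to p\in P$, and write
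$\mu_j=J(p_j)=g_j\cdot a_j$ with $a_j\in A$. Then
$g_j(\sigma)=\psi_{\mu_j}(\sigma)g_j(0)e^{-\sigma a_j}$. By compactness of
$K$ and $A$, a subsequence of $(g_j,a_j)$ converges to some $(g,a)$ with
$g\cdot a=J(p)$. Since $p\in P$, we have $p\sim(g,a)$. By Lemma
\ref{basic}(c), $p_j\sim(g_j,a_j)$ for large $j$ in the subsequence. So no
sequence outside $P$ converges to $p$.
\end{proof}

The sector of \cite{HS} is the submanifold on which all $w_\alpha$ vanish and
$a$ is interior. Its formula for the symplectic form thus needs no
correction; only the domain of $\mu$ has to be enlarged.

\medskip
\noindent\textbf{3) $\Diff$ and the KdV model.}
\smallskip

Let $G=\Diff$, with $\lan u,X\ran=\int_0^{2\pi}uX\,d\sigma$ and
\[
g^{-1}\cdot u=(g')^2\,u\circ g+S(g),\qquad D_uX=-(X'''+2uX'+u'X),
\]
where $S$ is the Schwarzian. For $H=\frac14\int u^2d\sigma$ the chiral
momenta obey KdV equations.

Put $K=SL(2,\R)$. Its universal cover $\tilde K$ acts from the right on $\R$,
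by lifting the action on the directions of the row vectors
$(\cos\frac\phi2,\sin\frac\phi2)$. With
$T=\frac12\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the
element $\exp(tT)$ is the translation by $t$. Every $u$ can be written as
\begin{equation}\label{dev}
u=J(\phi)=\tfrac12(\phi')^2+S(\phi),\qquad \phi'>0,\qquad
\phi(\sigma+2\pi)=\phi(\sigma)\cdot M,
\end{equation}
with $M\in\tilde K$. The developing map $\phi:\R\to\R$ is unique up to the
action of $\tilde K$. Let $2\pi\tau$ be the translation number of $M$; then
$\tau\ge0$ is a continuous invariant function of $u$. We use the following
facts from the classification of orbits, as presented in \cite[\S3]{AM}.

\begin{itemize}
\item Two potentials are on the same orbit if and only if their monodromies
are conjugate in $\tilde K$.
\item An orbit with $\tau<1$ or $\tau\notin\Z$ contains exactly one constant,
whose stabilizer is the group of rotations. The constant $\nu^2/2$, $\nu>0$,
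has $\tau=\nu$, and the constants $u\le0$ have $\tau=0$.
\item If $\tau>0$, then $\phi$ is a diffeomorphism of $\R$, and $G_u$ is the
centralizer of $M$ in $\tilde K$ divided by the powers of $M$. Every $M$ with
positive translation number occurs.
\end{itemize}

To verify (M), let $G_0$ consist of the diffeomorphisms having the 2-jet of
the identity at $0$. Let $\phi_u$ be the developing map with this same 2-jet,
and let $m(u)$ be its monodromy. If $m(u)=m(v)$, then $\phi_u$ and $\phi_v$
have the same range, and $\phi_u^{-1}\circ\phi_v$ defines the unique element
of $G_0$ taking $v$ to $u$. For $M$ near $m(u)$, interpolate with a fixed
cut-off between $\phi_u$ near $0$ and $\phi_u\cdot m(u)^{-1}M$ near $2\pi$,
and extend by (\ref{dev}). This gives local sections of $m$ over an open
subset of $\tilde K$. So (M) holds. We have $d=3$, attained on the
exceptional orbits through $n^2/2$, $n=1,2,\dots$

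\begin{theorem}\label{diff}
The group $\Diff$ has a global chiral sector of rank $3$ with base $\R^3$. No
sector of smaller rank with connected fibres has even a dense image.
\end{theorem}

\begin{proof}
A smaller rank would be $1$, by parity. The potentials with $\tau=2$ and
hyperbolic monodromy form a non-empty open set, and their stabilizers are
$\R\times\Z_2$. Lemma \ref{basic}(b) gives the second statement. For the
first, we construct one sector around each integer value of $\tau$ and glue
the neighbours.

\emph{The pieces.} Let $P_0=G\times(-\infty,\frac12)\times\R^2$, with the
form $\Omega[g,u]+dx\wedge dy$, where $u$ is a constant potential. If $D_uX$
is constant and $u<\frac12$, then $X$ is constant. By (\ref{Om2}) the form is
non-degenerate. The image of $P_0$ is $\{\tau<1\}$ and its fibres are
$S^1\times\R^2$.

Let $n\ge1$ and $\U=\{\xi\in\mathfrak k:\det\xi<\frac14\}$. The map
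$\xi\mapsto\exp(2\pi nT)\exp(2\pi\xi)$ is a diffeomorphism of $\U$ onto the
set of monodromies with $|\tau-n|<1$. The developing maps with these
monodromies form a principal bundle over $\U$ for the universal cover of $G$,
acting by $\phi\mapsto\phi\circ g^{-1}$. Identifying $\phi$ with
$\phi(\cdot+2\pi)$, we get a principal $G$-bundle $P_n\to\U$. The map $J$ of
(\ref{dev}) sends it onto $\{|\tau-n|<1\}$. Its fibres are
$\tilde K$-orbits, so they are connected.

We obtain the form on $P_n$ from the loop group by the Drinfeld--Sokolov
method, as in \cite{AM}. Put
\[
\mathbf y=\sqrt{2/\phi'}\,\big(\cos\tfrac\phi2,\sin\tfrac\phi2\big),\qquad
\psi=\begin{pmatrix}\mathbf y\\ \mathbf y'\end{pmatrix},\qquad
h=\psi e^{-\sigma\xi}.
\]
Then $\det\psi=1$ and $\mathbf y''+\frac u2\mathbf y=0$, and
\[
h(\sigma+2\pi)=(-1)^nh(\sigma),\qquad
h\cdot\xi=\psi'\psi^{-1}=\begin{pmatrix}0&1\\-u/2&0\end{pmatrix}.
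\]
Define $\omega_n=\Omega^K[h,\xi]$, where $\Omega^K$ is the form (\ref{Om})
for the group $\hat G$ of Example 2, with the pairing
$2\int_0^{2\pi}\tr(\cdot\,\cdot)\,d\sigma$. It is closed.

A vector field $X$ on the circle fixes $\xi$ and changes $\mathbf y$ by
$\frac12X'\mathbf y-X\mathbf y'$. Hence it changes $h$ by $Yh$, where $Y$ is
a periodic traceless matrix with upper right entry $-X$. Since $h\cdot\xi$ is
the momentum mapping for $\Omega^K$,
\[
\omega_n(\,\cdot\,,X_P)=2\int_0^{2\pi}\tr\big(d(h\cdot\xi)\,Y\big)\,d\sigma
=\lan du,X\ran .
\]
This is (\ref{mom}). By Cartan's formula $\omega_n$ is invariant under the
universal cover of $G$, so it descends to $P_n$.

The kernel of $dJ$ consists of the generators of the $\tilde K$-action
$(h,\xi)\mapsto(hk,k^{-1}\xi k)$. For the generator $\zeta\in\mathfrak k$,
formula (\ref{Om2}) gives $\kappa(\zeta)=-4\pi\,\tr(\zeta\,d\xi)$. This is
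injective in $\zeta$, so $P_n$ is a sector.

\emph{The overlaps.} Consider the part of $P_n$ on which $\tau=\nu=n+s$, with
either $0<s<1$ or $-1<s<0$. There $\xi=s\,k^{-1}Tk$ for a unique positive
symmetric $k\in K$. In polar coordinates,
\[
k=e^{-\vartheta T}\,\mathrm{diag}(e^{t/2},e^{-t/2})\,e^{\vartheta T}.
\]
Lift $k$ to $\tilde K$ by the exponential map, and take the section
\begin{equation}\label{sec}
\phi(\sigma)=(\nu\sigma)\cdot k .
\end{equation}
Along it $J=\nu^2/2$, and $h=h_\nu k$ with $h_\nu$ depending on $\nu$ only.
By (\ref{mult}), the pull-back of $\omega_n$ is
$\Omega^K[h_\nu,sT]+\Omega^K[k,\xi]$. The first term is a 2-form in one
variable, so it vanishes. The second has no cocycle term, because $k$ is a
constant loop. Since
$\tr(T\,dk\,k^{-1})=-\sinh^2(t/2)\,d\vartheta$, we find
\begin{equation}\label{rho}
\rho=4\pi\,d\big(s\,\tr(T\,dk\,k^{-1})\big)
=-4\pi\,d\big(s\sinh^2(t/2)\big)\wedge d\vartheta .
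\end{equation}
Introduce the variable of Holstein--Primakoff type \cite{HP}
\begin{equation}\label{w}
x+iy=\sqrt{8\pi|s|}\,\sinh(t/2)\,e^{-i\,\mathrm{sgn}(s)\vartheta}.
\end{equation}
For each $s\ne0$ it is a global coordinate on the plane of matrices $k$, and
$\rho=dx\wedge dy$. By (\ref{loc}), the parts of $P_n$ and $P_{n+1}$ with
$n<\tau<n+1$ are therefore both isomorphic to
\[
G\times(n,n+1)\times\R^2,\qquad \Omega[g,\nu^2/2]+dx\wedge dy .
\]
For $P_0$ this holds by definition.

\emph{The gluing.} Glue $P_n$ to $P_{n+1}$ by these isomorphisms, for all
$n\ge0$. There are no triple overlaps. The function $\tau$ is continuous on
the resulting base $Q$, and each piece is the full inverse image of an
interval. Hence $Q$ is Hausdorff. Each fibre of $J$ is a fibre of one of the
pieces, so the sector is global.

Finally, cut $Q$ along the planes $\tau=n+\frac12$. The first part is a
half-space. Each of the others is a copy of
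$\{\det\xi\le\frac1{16}\}\simeq[-1,1]\times\R^2$. They are attached
successively along their boundary planes, so $Q\simeq\R^3$.
\end{proof}

Together with Proposition \ref{red}, this gives the chiral splitting for
$\Diff$ asked for in \cite{HS}, with elliptic, hyperbolic, parabolic and
exceptional orbits all in one sector.

\section{Concluding remarks}

Let us explain why the monodromy had to be abandoned. In (\ref{w}) the sign
of $s$ is opposite in two neighbouring pieces, so our gluing reverses the
angle $\vartheta$. Gluing the $P_n$, $n\ge1$, by equality of developing maps
would preserve it. That gluing gives the usual chiral space $\mathcal D$, a
principal $G$-bundle over the monodromies with $\tau>0$. Since $\tilde K$ is
contractible, the cohomological obstruction of \cite{Gaw,BFP} is absent, and
one might hope to make $\mathcal D$ symplectic. This is impossible.

\begin{proposition}
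Every invariant 2-form on $\mathcal D$ satisfying (\ref{mom}), closed or not,
degenerates at some point with $n<\tau<n+1$, for each $n\ge1$.
\end{proposition}

\begin{proof}
Pull the form back by the section (\ref{sec}) and restrict it to a plane of
fixed $\nu$. At $k=e$ we get $b(\nu)$ times the area form
$t\,dt\wedge d\vartheta$, with $b$ continuous on $(n,n+1)$. On $P_n$ the
given form differs from $\omega_n$ by a smooth 2-form on $\U$. As
$\xi=s\,k^{-1}Tk$, this difference contributes $O(s^2)$ to $b$. By
(\ref{rho}), $b=-2\pi s+O(s^2)$.

Thus $b<0$ just above $n$. The same argument in $P_{n+1}$ gives $b>0$ just
below $n+1$. So $b$ has a zero. At that point $\ker dJ$ is spanned by the
rotation and the two directions of $k$. By (\ref{Om2}) and (\ref{loc}),
$\kappa$ maps all three into $\R\,d\nu$, and so it is not injective.
\end{proof}

In particular, no term depending on the monodromy turns the form of \cite{AM}
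into a symplectic one. The same reversal is present in (\ref{V}). At an
interior point $a$ of the alcove, the variation of the monodromy in the
direction $w_\alpha$ is proportional to
$w_\alpha/(1-\alpha(a))-\bar w_\alpha/\alpha(a)$. This real linear map
changes orientation at $\alpha(a)=\frac12$.

The results can also be put in the language of \cite{Xu}. For a global
sector, the manifold (\ref{R}) with $P'=P$ is a finite-dimensional symplectic
groupoid over $Q$ with connected source fibres, and $P$ is a Morita
equivalence between it and $\M$. So the affine and Virasoro Poisson
structures have finite-dimensional models which are ordinary Poisson
manifolds, of the same dimension as the twisted Dirac models of
\cite{AMM,Xu,AM}. The price is that the gauge transformations form a groupoid
and need not come from a fixed group. Moreover, for compact $K$ the base $Q$
cannot be compact. Otherwise the groupoid would be compact, with isotropy
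groups $G_\mu$ of varying dimension, whereas every compact symplectic
groupoid is regular \cite{CFM}.

Two problems raised in \cite{HS} are not treated here. One is quantization.
The other concerns groups of maps on manifolds of higher dimension, which lie
outside the scope of assumption (M).

\end{document}
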